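\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\tG}{\tilde{\mathcal G}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\fA}{\mathfrak A}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\slh}{\widehat{sl_2}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[The current algebra from a single commutator]{The current algebra of the reflection equation from a single commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

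\begin{abstract}
We give a short proof of the Baseilhac--Shigechi isomorphism between the reflection equation algebra for the $U_q(\slh)$ $R$-matrix and their current algebra. Two twisted derivations and a flip produce all the current relations from one commutator, and a dimension count gives the converse. We also recover the presentation by modes and, in Terwilliger's corrected form, the relation with the $q$-Onsager algebra.
\end{abstract}

\maketitle

\section{Introduction}

A quantum affine algebra can be described by Chevalley generators, by Drinfeld's currents, or by $L$-operators obeying ``RLL'' relations. Ding and Frenkel \cite{DF} showed how to pass between the last two descriptions. In the presence of a boundary, the role of the ``RLL'' relations is taken by the reflection equation of Cherednik \cite{Ch} and Sklyanin \cite{Sk}. For the $U_q(\slh)$ $R$-matrix, Baseilhac and Shigechi found the corresponding currents. Their main result \cite[Theorem 1]{BS} is an explicit isomorphism from the reflection equation algebra $B_q(\slh)$ to a current algebra $O_q(\slh)$. They went on to identify the latter with the algebra $\cA_q$ proposed in \cite{BK}.

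The isomorphism is the starting point of later work such as \cite{BB,LBG,BG}, and the only proof of it known to us is the original one. There the sixteen entries of the reflection equation are expanded, nine auxiliary expressions are introduced, and two linear systems with coefficients depending on both spectral parameters are solved. One more relation requires a separate computation.

The proof below expands two entries. They show that one current commutes with itself at different values of the spectral parameter. The span of the sixteen entries is stable under two twisted derivations and a flip, so the other current relations follow from this commutator by the Leibniz rule. Since sixteen of the relations obtained are independent, they exhaust the reflection equation. No outside result is used.

The ingredients have precedents. The commutator is a special case of Sklyanin's commuting transfer matrices, and the stability is an infinitesimal form of his dressing procedure \cite{Sk}, proved by composing intertwiners as in \cite{J,DM}. Our derivations are the two homogeneous parts of the intertwining relations in \cite[Proposition 4.2]{BS}. Inside $\cA_q$, some relations are deduced from others by $q$-commutators in \cite[Proposition 3.1]{BS}, and systematically in \cite[Section 3 and Appendix A]{T}. What we add is to let the two parts act separately on a free algebra, where they preserve the reflection equation, and to conclude by counting dimensions.

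Section 2 contains the whole proof of the main theorem. The other two sections are complements. In Section 3 the same derivations give $O_q(\slh)\cong\cA_q$, which is \cite[Theorem 2]{BS}. Section 4 concerns the $q$-Onsager algebra $\TT$. The isomorphism $O_q(\slh)\cong\TT$ asserted in \cite[Theorem 3]{BS} does not hold as stated. Terwilliger \cite{T} showed, by constructing a PBW basis with the diamond lemma, that $\cA_q\cong\TT\otimes\CC[t_1,t_2,\dots]$. We prove this without PBW bases, quoting two results of Sklyanin and one of Rosso. For a related isomorphism involving twisted $q$-Yangians, see \cite{Lu}.

\begin{notation}
Algebras are complex, associative and unital. The parameter $q\in\CC^*$ is not a root of unity; Sections 2 and 3 need only $q^4\neq1$. We fix $k_\pm\in\CC^*$ and put
\[
c=q-q^{-1},\qquad s=q+q^{-1},\qquad \rho=k_+k_-s^2,\qquad [X,Y]_q=qXY-q^{-1}YX,
\]
\[
U=(qu^2+q^{-1}u^{-2})/s,\qquad V=(qv^2+q^{-1}v^{-2})/s .
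\]
A prime exchanges $u$ and $v$, so that $X=X(u)$ and $X'=X(v)$. The $2\times2$ matrix units $E_{12},E_{21}$ are written $\sigma_+,\sigma_-$, and $\sigma_3=\mathrm{diag}(1,-1)$.
\end{notation}

\section{The current algebra}

Let $a(u)=qu-q^{-1}u^{-1}$ and $b(u)=u-u^{-1}$, and set
\[
R(u)=\begin{pmatrix}a(u)&0&0&0\\0&b(u)&c&0\\0&c&b(u)&0\\0&0&0&a(u)\end{pmatrix},
\qquad K(u)=\begin{pmatrix}A&B\\C&D\end{pmatrix}.
\]
As usual $K_1=K\otimes1$ and $K_2=1\otimes K$.

\begin{defn}[Reflection equation algebra]
$B_q(\slh)$ is generated by the entries of $K(u)$, subject to
\begin{equation}\label{RE}
R(u/v)K_1(u)R(uv)K_2(v)=K_2(v)R(uv)K_1(u)R(u/v).
\end{equation}
\end{defn}

For two currents $X,Y$ we abbreviate
\[
\br{X,Y}=XY'-X'Y,\qquad \{X,Y\}=\br{X,Y}+\br{Y,X}=[X,Y']+[Y,X'].
\]

\begin{defn}[Current algebra]\label{defO}
$O_q(\slh)$ is generated by currents $\W_\pm(u)$, $\G_\pm(u)$. With $G_\pm=\G_\pm+\rho/c$, the relations are
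\begin{gather}
\{X,Y\}=0\qquad\text{for all $X,Y$ among }\W_+,\W_-,G_+,G_-,\label{o1}\\
(U-V)[\W_\pm,\W_\mp']=\frac{c}{\rho s}\br{G_\pm,G_\mp},\label{o2}\\
\W_\pm\W_\pm'-\W_\mp\W_\mp'+\frac{[G_\pm,G_\mp']}{\rho cs}+\frac{1-UV}{U-V}\br{\W_\pm,\W_\mp}=0,\label{o3}\\
U[\W_\pm,G_\pm']_q-V[\W_\pm',G_\pm]_q-c\br{\W_\mp,G_\pm}=0,\label{o4}\\
U[G_\mp',\W_\pm]_q-V[G_\mp,\W_\pm']_q-c\br{\W_\mp,G_\mp}=0.\label{o5}
\end{gather}
\end{defn}

These are the relations of \cite[Definition 2.2]{BS}, whose linear terms have been absorbed by the shift $\rho/c$. Relation \eqref{o3} is understood to be multiplied by $U-V$. The map $\Phi$ of \cite{BS} is the substitution
\begin{equation}\label{Phi}
A=qu\W_+-\frac{\W_-}{qu},\qquad D=qu\W_--\frac{\W_+}{qu},\qquad B=\frac{G_+}{k_-s},\qquad C=\frac{G_-}{k_+s}.
\end{equation}
It is invertible, because
\begin{equation}\label{inv}
a(qu^2)\W_+=quA+\frac{D}{qu},\qquad a(qu^2)\W_-=quD+\frac{A}{qu}.
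\end{equation}
So for any algebra $\fA$ it is a bijection between matrices $K(u)$ over $\fA((u^{-1}))$ and quadruples of currents in $\fA((u^{-1}))$.

The generators in both definitions are coefficients of series, so one has to say which powers of $u$ occur. The standard choice, made in \cite[Theorem 2]{BS}, is that $\W_\pm,\G_\pm$ are power series in $u^{-2}$ without constant term. Equivalently, $uA,uD,B,C$ are power series in $u^{-2}$, and $B,C$ have constant terms $k_+s/c$, $k_-s/c$. We call such a matrix $K(u)$ \emph{normalized}. Nothing in this section depends on this choice.

We compare the two systems of relations in the free $\CC(u,v)$-algebra $\cF$ on the letters $\W_+,\W_-,B,C$ and their primed copies, where $A,D,G_\pm$ are defined by \eqref{Phi}. Let $\cR\subset\cF$ be the $\CC(u,v)$-linear span of the sixteen relations \eqref{RE}, each written as left side minus right side. Let $\cC$ be the span of \eqref{o1}--\eqref{o5}. The \emph{flip} $\Omega$ is the automorphism $\W_+\leftrightarrow\W_-$, $B\leftrightarrow C$ of $\cF$, acting likewise on primed letters. We first shorten the current relations by means of
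\[
Z_\pm=s(U\W_\pm-\W_\mp),\qquad\text{so that}\qquad Z_+=uA-u^{-1}D .
\]

\begin{lem}\label{short}
The space $\cC$ is spanned by the following relations and their flips:
\begin{gather}
\{X,Y\}=0\qquad\text{for all $X,Y$ among }\W_+,\W_-,B,C,\label{r1}\\
s(U-V)[\W_+,\W_-']=c\br{B,C},\label{r2}\\
s(U-V)[B,C']=c\br{Z_+,Z_-},\label{r3}\\
q\br{Z_+,B}+q^{-1}\br{B,Z_+}=0,\qquad q^{-1}\br{Z_+,C}+q\br{C,Z_+}=0.\label{r4}
\end{gather}
Moreover, $\{Z_+,Z_-\}$ vanishes modulo \eqref{r1}.
\end{lem}

\begin{proof}
Once written in terms of $B$ and $C$, the lower-sign relations of Definition \ref{defO} are proportional to the flips of the upper-sign ones, so we take upper signs. Then \eqref{o1} and \eqref{o2} are \eqref{r1} and \eqref{r2}. Modulo \eqref{r1},
\[
s^{-2}\br{Z_+,Z_-}=(UV-1)\br{\W_+,\W_-}-(U-V)(\W_+\W_+'-\W_-\W_-').
\]
This turns \eqref{o3} into \eqref{r3}, and adding this identity to its flip gives the last assertion. Up to constant factors, the left sides of \eqref{o4} and \eqref{o5} are
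\begin{gather*}
q\br{U\W_+,B}+q^{-1}\br{B,U\W_+}-c\br{\W_-,B},\\
q^{-1}\br{U\W_+,C}+q\br{C,U\W_+}+c\br{\W_-,C}.
\end{gather*}
Insert $U\W_+=s^{-1}Z_++\W_-$. The terms in $Z_+$ give \eqref{r4}, and the others add up to $q^{-1}\{B,\W_-\}$ and $q\{C,\W_-\}$.
\end{proof}

Grade $\cF$ by the weights $|B|=1$, $|\W_\pm|=0$, $|C|=-1$. Define two $\CC(u,v)$-linear maps $\partial=e,f$ on $\cF$, commuting with the prime, by their values on letters and a twisted Leibniz rule:
\begin{equation}\label{Leib}
\begin{array}{c|cccc}
&\W_+&\W_-&B&C\\\hline
e&0&B&0&Z_+\\
f&0&C&Z_+&0
\end{array}
\qquad\quad \partial(XY)=q^{|Y|}(\partial X)Y+q^{-|X|}X(\partial Y).
\end{equation}
In particular $\partial\br{X,Y}=q^{|Y|}\br{\partial X,Y}+q^{-|X|}\br{X,\partial Y}$. The next lemma is the key step.

\begin{lem}\label{stable}
The space $\cR$ is stable under $e$, $f$, the flip and the prime.
\end{lem}

\begin{proof}
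Let $P$ permute the factors of $\CC^2\otimes\CC^2$, and put $\check R=PR=RP$. Multiplying \eqref{RE} by $P$ on both sides, we see that $\cR$ is spanned by the entries of
\[
\cE=\check R(u/v)M-M'\check R(u/v),\qquad M=K_1(u)\check R(uv)K_1(v).
\]
The flip reverses the order of the rows and of the columns of $\cE$. Since $\check R(u/v)\check R(v/u)$ is a nonzero scalar, $\cE'$ is proportional to $\check R(v/u)\,\cE\,\check R(v/u)$. This settles the flip and the prime.

Let $J(u)=u\sigma_+$ if $\partial=f$, and $J(u)=-u^{-1}\sigma_-$ if $\partial=e$. Then
\begin{equation}\label{dK}
\begin{pmatrix}q\,\partial A&\partial B\\ \partial C&q^{-1}\partial D\end{pmatrix}=K(u)J(u)-J(u^{-1})K(u),
\end{equation}
both sides being $\left(\begin{smallmatrix}-C/u&Z_+\\0&uC\end{smallmatrix}\right)$ for $f$ and $\left(\begin{smallmatrix}-B/u&0\\Z_+&uB\end{smallmatrix}\right)$ for $e$. With $J(x,y)=J(x)\otimes q^{\sigma_3}+1\otimes J(y)$, we also have Jimbo's relation
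\begin{equation}\label{dR}
\check R(x/y)J(y,x)=J(x,y)\check R(x/y),
\end{equation}
whose nonzero entries just say that $a(z)=qb(z)+cz^{-1}=q^{-1}b(z)+cz$ for $z=x/y$.

Put $(h_1,\dots,h_4)=(1,0,0,-1)$, and consider the $4\times4$ matrices $N$ over $\cF$ whose entry $N_{ij}$ has weight $h_i-h_j$. They form an algebra containing $K_1$ and $\check R$. By \eqref{Leib}, the formula $(\nabla N)_{ij}=q^{h_i+h_j}\partial N_{ij}$ defines an ordinary derivation of this algebra. Write
\[
N:(x_1,y_1)\to(x_2,y_2)\qquad\text{if}\qquad\nabla N=NJ(x_1,y_1)-J(x_2,y_2)N .
\]
Since $\nabla$ is a derivation, these arrows compose under matrix multiplication. By \eqref{dK} and \eqref{dR},
\[
K_1(x):(x,y)\to(x^{-1},y)\quad(x=u,v),\qquad\quad \check R(x/y):(y,x)\to(x,y).
\]
Read from right to left, the two terms of $\cE$ are therefore the paths
\begin{gather*}
(v,u)\to(v^{-1},u)\to(u,v^{-1})\to(u^{-1},v^{-1})\to(v^{-1},u^{-1}),\\
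(v,u)\to(u,v)\to(u^{-1},v)\to(v,u^{-1})\to(v^{-1},u^{-1}).
\end{gather*}
Their endpoints agree. Hence $\nabla\cE=\cE J(v,u)-J(v^{-1},u^{-1})\cE$, which has entries in $\cR$.
\end{proof}

From now on $\equiv$ denotes equality modulo $\cR$.

\begin{lem}\label{seed}
One has $[\W_+,\W_+']\equiv0$.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{M}
\begin{aligned}
M_{11}&=a(uv)AA'+cBC', & M_{23}&=b(uv)AD',\\
M_{22}&=cAA'+a(uv)BC',\qquad & M_{32}&=b(uv)DA'.
\end{aligned}
\end{equation}
So the entries $\cE_{11}$ and $\cE_{22}$ give
\begin{gather*}
a(uv)[A,A']+c\br{B,C}\equiv0,\\
c^2[A,A']+c\,a(uv)\br{B,C}+b(u/v)b(uv)[D,A']\equiv0 .
\end{gather*}
Eliminating $\br{B,C}$ and using $a(z)^2-c^2=b(z)a(qz)$, we get
\[
b(u/v)[D,A']\equiv a(quv)[A,A'].
\]
The prime and the flip of this relation show that $b(u/v)[A,D']$ is congruent both to $-a(quv)[A,A']$ and to $a(quv)[D,D']$. Thus $[A,D']\equiv-[D,A']$ and $[D,D']\equiv-[A,A']$. Now \eqref{inv} gives
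\[
a(qu^2)a(qv^2)[\W_+,\W_+']\equiv a(quv)[A,A']-b(u/v)[D,A']\equiv0.\qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{thm}[{\cite[Theorem 1]{BS}}]\label{th1}
One has $\cR=\cC$. For any algebra $\fA$, a matrix $K(u)$ over $\fA((u^{-1}))$ satisfies \eqref{RE} if and only if its currents satisfy \eqref{o1}--\eqref{o5}. In particular, \eqref{Phi} defines an algebra isomorphism $\Phi:B_q(\slh)\to O_q(\slh)$.
\end{thm}

\begin{proof}
By Lemmas \ref{seed} and \ref{stable}, $\cR$ contains $\br{\W_\pm,\W_\pm}$. By Lemma \ref{stable} it then contains, one after another, the following elements and their flips:
\begin{align}
e\br{\W_-,\W_-}&=\{B,\W_-\},\qquad\quad f\br{\W_-,\W_-}=\{C,\W_-\},\notag\\
e\{B,\W_-\}&=s\br{B,B},\label{d1}\\
f\{B,\W_+\}&=\{Z_+,\W_+\}\equiv-s\{\W_+,\W_-\},\notag\\
f\{B,\W_-\}&=\{Z_+,\W_-\}+q^{-1}\br{B,C}+q\br{C,B}\label{d2}\\
&\equiv s(U-V)[\W_+,\W_-']-c\br{B,C}+q\{B,C\}.\notag
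\end{align}
The congruences use only cases of \eqref{r1} already obtained, through the identity $\{UX,Y\}=(U-V)[X,Y']+V\{X,Y\}$. Adding \eqref{d2} to its flip gives $s\{B,C\}\equiv0$. We now have all of \eqref{r1}, and also \eqref{r2}. Next,
\begin{equation}\label{d3}
f\br{B,B}=q\br{Z_+,B}+q^{-1}\br{B,Z_+},\qquad e\br{C,C}=q^{-1}\br{Z_+,C}+q\br{C,Z_+}
\end{equation}
are the relations \eqref{r4}. Let $r=q^{-1}\br{Z_-,B}+q\br{B,Z_-}$ be the flip of the second one. Since $fZ_-=sUC$,
\begin{equation}\label{d4}
fr=s\{UC,B\}+q^{-1}\{Z_+,Z_-\}+c\br{Z_+,Z_-},
\end{equation}
which is \eqref{r3} modulo \eqref{r1}. By Lemma \ref{short}, $\cC\subset\cR$.

As $\dim\cR\le16$, it remains to find sixteen independent elements of $\cC$. Take the ten relations \eqref{r1}, the two relations \eqref{r2} and \eqref{r3}, and the two relations \eqref{r4} with their flips. Their coefficients are polynomials in the algebraically independent elements $U,V$, so it suffices to check independence at $U=V=0$. There $Z_\pm=-s\W_\mp$, and modulo the first ten relations the last six are nonzero multiples of
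\[
\br{B,C},\qquad\br{\W_+,\W_-},\qquad\br{\W_\pm,B},\qquad\br{\W_\pm,C}.
\]
Together with the ten $\{X,Y\}$, these span all sixteen $\br{X,Y}$ with $X,Y$ among $\W_\pm,B,C$. The latter are independent, since no two share a word. Hence $\cR=\cC$.

So each relation of either system, multiplied by a nonzero polynomial in $u,v$, is a polynomial combination of the relations of the other. Such a factor can be cancelled in $\fA[[u^{-1},v^{-1}]][u,v]$, as one sees by applying linear forms on $\fA$ to the coefficients. The two systems thus have the same solutions over every $\fA$. Therefore \eqref{Phi} and its inverse define mutually inverse homomorphisms.
\end{proof}

\begin{rem}
The equality $\cR=\cC$ gives the equivalence just as well for series in $u$, for meromorphic operator-valued functions, and for generic numerical values of $(u,v)$. The proof also explains an observation of \cite{BS}: the current relations involve $u,v$ only through $U,V$ because $e$ and $f$ do.
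\end{rem}

\section{The presentation by modes}

Power series in $u^{-2}$ are the same as power series in $U^{-1}$, so for normalized $K(u)$ we may write
\begin{equation}\label{modes}
(\W_+,\W_-,\G_+,\G_-)=\sum_{k\ge0}(\W_{-k},\W_{k+1},\G_{k+1},\tG_{k+1})\,U^{-k-1}.
\end{equation}

\begin{defn}[\cite{BK,BS}]
$\cA_q$ is generated by the $\W_{-k},\W_{k+1},\G_{k+1},\tG_{k+1}$, $k\geq0$, subject to
\begin{gather}
[\W_0,\W_{k+1}]=[\W_{-k},\W_1]=(\tG_{k+1}-\G_{k+1})/s,\label{a1}\\
[\W_0,\G_{k+1}]_q=[\tG_{k+1},\W_0]_q=\rho(\W_{-k-1}-\W_{k+1}),\label{a2}\\
[\G_{k+1},\W_1]_q=[\W_1,\tG_{k+1}]_q=\rho(\W_{k+2}-\W_{-k}),\label{a3}\\
[X_k,Y_l]+[Y_k,X_l]=0\qquad(k,l\ge0),\label{a4}
\end{gather}
where $(X_k)$ and $(Y_k)$ are any two, possibly equal, of the four sequences in \eqref{modes}.
\end{defn}

\begin{thm}[{\cite[Theorem 2]{BS}}]\label{th2}
The expansion \eqref{modes} defines an isomorphism $O_q(\slh)\to\cA_q$.
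\end{thm}

\begin{proof}
Both systems of relations are invariant under the flip, extended by $\W_0\leftrightarrow\W_1$ and $k_+\leftrightarrow k_-$. Relations \eqref{a4} are the coefficients of \eqref{r1}. Relations \eqref{a1}--\eqref{a3} are the coefficients of
\begin{equation}\label{inner}
[\W_0,\W_-]=k_+C-k_-B,\qquad[\W_0,B]_q=k_+Z_+,\qquad[\W_0,C]_{q^{-1}}=-k_-Z_+
\end{equation}
and of their flips. As series in $V^{-1}$, the currents $V\W_+',Z_+',B',C'$ have constant terms $\W_0$, $s\W_0$, $k_+s/c$, $k_-s/c$. So the coefficients of $V^0$ in the flip of \eqref{r2} and in \eqref{r4} are exactly \eqref{inner}. Thus the relations of $\cA_q$ hold in $O_q(\slh)$.

Conversely, evaluate the letters of $\cF$ on the series \eqref{modes} over $\cA_q$. By \eqref{inner} and $[\W_0,\W_+]=0$, the equality
\[
(k_+f-k_-e)X=q^{|X|}\W_0X-q^{-|X|}X\W_0
\]
holds for every letter $X$. Both sides obey the rule \eqref{Leib}, so it holds for all homogeneous $X$ with coefficients in $\CC[U,V]$. Hence, if $X$ and one of $eX,fX$ vanish over $\cA_q$, so does the other.

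Since $e\br{B,B}=f\br{C,C}=0$, formula \eqref{d3} gives \eqref{r4}, and $r$ vanishes by symmetry. Next, \eqref{d1} and \eqref{d2} give \eqref{r2}. Finally $er=s(U+V)\br{B,B}$ vanishes, so \eqref{d4} gives \eqref{r3}. By symmetry and Lemma \ref{short}, all the current relations hold.
\end{proof}

\section{The $q$-Onsager algebra and the reflection equation}

\begin{defn}
The $q$-Onsager algebra $\TT$ has generators $x_+,x_-$ and relations
\begin{equation}\label{DG}
[x_\pm,[x_\pm,[x_\pm,x_\mp]_q]_{q^{-1}}]=\rho[x_\pm,x_\mp].
\end{equation}
\end{defn}

\begin{rem}
Relations \eqref{a1}--\eqref{a4} hold if all $\W_j$ are zero and $\G_k=\tG_k=t_k$ are commuting indeterminates. So $\cA_q$ maps onto $\CC[t_1,t_2,\dots]$ and is not finitely generated. It cannot be isomorphic to $\TT$, which is why \cite[Theorem 3]{BS} needs correcting.
\end{rem}

By Theorems \ref{th1} and \ref{th2}, a homomorphism $\cA_q\to\fA$ is the same as a normalized solution of \eqref{RE} over $\fA$. The images of $\W_0,\W_1$ are read off from
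\begin{equation}\label{lead}
K(u)=\frac sc\begin{pmatrix}0&k_+\\k_-&0\end{pmatrix}+\frac su\begin{pmatrix}\W_0&0\\0&\W_1\end{pmatrix}+O(u^{-2}).
\end{equation}
We quote three classical results.

\smallskip
\noindent(a) \emph{Dressing} \cite{Sk}. Regard $R(u)$ as a $2\times2$ matrix over $\mathrm{End}(\CC^2)$. If $K(u)$ solves \eqref{RE} over $\fA$ and $w\in\CC^*$, then $R(uw)K(u)R(u/w)$ solves it over $\mathrm{End}(\CC^2)\otimes\fA$.

\smallskip
\noindent(b) \emph{Quantum determinant} \cite[Proposition 5]{Sk}. If $K(u)$ solves \eqref{RE}, then $\Gamma(u)=\frac12\mathrm{tr}\big((1-P)K_1(u)R(qu^2)K_2(qu)\big)$ commutes with the entries of $K(v)$.

\smallskip
\noindent(c) \emph{Quantum shuffles} \cite[Theorem 15]{Ro}. On the free algebra $\CC\langle x_+,x_-\rangle$ define a linear map $S$ by
\[
S(x_{\epsilon_1}\cdots x_{\epsilon_N})=\sum_{\pi\in S_N}\Big(\prod_{j<l,\ \pi(j)>\pi(l)}q^{2\epsilon_j\epsilon_l}\Big)\,x_{\epsilon_{\pi^{-1}(1)}}\cdots x_{\epsilon_{\pi^{-1}(N)}} .
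\]
Its kernel is the ideal generated by the left sides of \eqref{DG}, that is, by the $q$-Serre relations.

\begin{prop}\label{embed}
There is an injective homomorphism $\TT\to\cA_q$ with $x_+\mapsto\W_0$ and $x_-\mapsto\W_1$.
\end{prop}

\begin{proof}
The operators $[\W_0,\cdot\,]_p$, $p=1,q,q^{-1}$, commute with each other. So \eqref{inner} gives
\[
[\W_0,[\W_0,[\W_0,\W_-]_q]_{q^{-1}}]=-k_+k_-s[\W_0,Z_+]=\rho[\W_0,\W_-].
\]
The coefficient of $U^{-1}$ and its flip are \eqref{DG}, so the homomorphism exists.

The diagonal blocks of $R(u)$ are odd in $u$, the other two are even, and
\[
R(u)=u\,\mathrm{diag}(q,1,1,q)+c\begin{pmatrix}0&\sigma_-\\\sigma_+&0\end{pmatrix}+O(u^{-1}).
\]
Hence, if $K(u)$ is a normalized solution, so is $q^{-1}u^{-2}R(uw)K(u)R(u/w)$ by (a). By \eqref{lead}, this operation replaces the image $X_\pm$ of $x_\pm$ by
\[
(k_\pm w\sigma_\pm+k_\mp w^{-1}\sigma_\mp)\otimes1+q^{\pm\sigma_3}\otimes X_\pm .
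\]
Starting from the solution whose modes all vanish and dressing $N$ times, we get representations of $\cA_q$ in which $x_\pm$ acts as
\[
\sum_{i=1}^N(q^{\pm\sigma_3})^{\otimes(i-1)}\otimes(k_\pm w_i\sigma_\pm+k_\mp w_i^{-1}\sigma_\mp)\otimes1^{\otimes(N-i)} .
\]
Consider the coefficient of $w_1\cdots w_N$ in the action of a word. It is zero if the word has length less than $N$. For $x_{\epsilon_1}\cdots x_{\epsilon_N}$ it is a sum over $\pi\in S_N$, where the $j$-th letter puts $k_{\epsilon_j}\sigma_{\epsilon_j}$ at site $\pi(j)$. A pair $j<l$ contributes $q^{\epsilon_j\epsilon_l}$ if $\pi(j)>\pi(l)$, and $q^{-\epsilon_j\epsilon_l}$ otherwise. Identifying tensor products of the $\sigma_\pm$ with words, the coefficient is thus $S(x_{\epsilon_1}\cdots x_{\epsilon_N})$, up to a nonzero factor depending only on $N$ and the number of plus signs.

Now let $F\in\CC\langle x_+,x_-\rangle$ have degree $N$ and vanish in $\cA_q$. Then $S$ kills the part of $F$ of degree $N$. By (c), we can lower the degree of $F$ using \eqref{DG}. By induction on the degree, $F=0$ in $\TT$.
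\end{proof}

We identify $\TT$ with its image. The last step is the usual splitting of a Yangian by its quantum determinant \cite{MNO}, combined with a recursion of Baseilhac and Belliard \cite[Section 3]{BB}.

\begin{thm}[Terwilliger \cite{T}]\label{th3}
The algebras $\cA_q$ and $\TT\otimes\CC[t_1,t_2,\dots]$ are isomorphic.
\end{thm}

\begin{proof}
At $v=qu$ we have $-2\Gamma=M_{22}+M_{33}-M_{23}-M_{32}$, where $M_{33}=\Omega M_{22}$. By \eqref{M}, the central series $\gamma(u)=-c^2\Gamma(u)/(\rho\,a(qu^2))$ equals
\[
\frac{c^2}{2\rho}\Big(BC'+CB'+\frac{c(AA'+DD')-b(qu^2)(AD'+DA')}{a(qu^2)}\Big)\Big|_{v=qu}=1+\sum_{n\ge1}\gamma_nu^{-2n}.
\]
Inspecting this formula, we see that $\gamma_n$ is the sum of
\[
\frac{c}{2\rho}(s/q)^n(1+q^{-2n})(\G_n+\tG_n)
\]
and a polynomial in the $\W_{-k},\W_{k+1},\G_k,\tG_k$ with $k<n$.

Since $1+q^{-2n}\ne0$, there is a unique series $z(u)=1+\sum_{n\geq1}z_nu^{-2n}$ with $z(u)z(qu)=\gamma(u)$, and its coefficients are central. Then $K^0=z^{-1}K$ is a normalized solution with the same $\W_0,\W_1$ and with $\gamma=1$. All modes of $K^0$ lie in $\TT$, by induction on $n$. Indeed, $\gamma_n=0$ determines $\G_n+\tG_n$ from lower modes, \eqref{a1} determines $\G_n-\tG_n$, and \eqref{a2}, \eqref{a3} then determine $\W_{-n},\W_{n+1}$.

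Put $t(u)=1+\sum_{n\ge1}t_nu^{-2n}$. The normalized solution $K^0(u)\otimes t(u)$ defines a homomorphism $\phi:\cA_q\to\TT\otimes\CC[t_1,t_2,\dots]$. Let $\mu$ be the homomorphism in the other direction that is the inclusion on $\TT$ and sends $t_n$ to $z_n$. Then $\mu\phi(K)=zK^0=K$, so $\mu\phi=\mathrm{id}$. Also $\phi$ fixes $\W_0,\W_1$ and sends $\gamma(u)$ to $t(u)t(qu)$, hence $z(u)$ to $t(u)$ by uniqueness. So $\phi\mu=\mathrm{id}$.
\end{proof}

The three theorems combine into the following scheme:
\[
B_q(\slh)\ \overset{\text{Thm \ref{th1}}}{\cong}\ O_q(\slh)\ \overset{\text{Thm \ref{th2}}}{\cong}\ \cA_q\ \overset{\text{Thm \ref{th3}}}{\cong}\ \TT\otimes\CC[t_1,t_2,\dots].
\]

\end{document}
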